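\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bcal}{\mathcal B}
\newcommand{\lcal}{\mathcal L}
\newcommand{\ncal}{\mathcal N}
\newcommand{\rcal}{\mathcal R}
\newcommand{\scal}{\mathcal S}
\newcommand{\mm}{\mathfrak M}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title[The ladder Weyl law without dynamical hypotheses]{The ladder Weyl law on stationary spacetimes without dynamical hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_j(m)$ be the frequencies of the Klein--Gordon field of mass $m$ on a spatially compact stationary spacetime of dimension $n\ge3$. Strohmaier and Zelditch proved a Weyl law, as $m\to\infty$, for the number of $j$ with $|\lambda_j(m)-\nu m|\le C$. They assumed that $\nu$ is a regular value of the classical energy and that the closed orbits of energy $\nu$ form a null set. We find the asymptotics with neither assumption and deduce a necessary and sufficient condition for the Weyl law. For real analytic spacetimes we then prove that the law holds for all but countably many $\nu$, with exactly one class of exceptions: products of a time axis with a manifold whose geodesic flow is periodic. After averaging over the mass, it holds for all but countably many $\nu$ on every smooth spacetime.
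\end{abstract}
\maketitle

In \cite{SZ2}, continuing \cite{SZ1}, Strohmaier and Zelditch considered the large mass limit of the Klein--Gordon equation on a globally hyperbolic spacetime $(M,g)$ of dimension $n$, with a complete timelike Killing field $Z$ and a compact Cauchy hypersurface $\Sigma$. The operator $D_Z=\frac1iZ$ has discrete spectrum $\{\lambda_j(m)\}$ on $\ker(\Box_g+m^2)$. The eigenvalues on the ladder of slope $\nu>0$ are counted by
$$N_{\nu,C}(m)=\#\{j:|\lambda_j(m)-\nu m|\le C\}.$$
We say that \emph{the Weyl law holds at $\nu$} if, for every $C>0$,
\begin{equation}\label{WEYL}
N_{\nu,C}(m)=2C(2\pi)^{1-n}\mu(\ncal_1(\nu))\,m^{n-2}+o(m^{n-2}),\qquad m\to\infty .
\end{equation}
Here $\ncal_1(\nu)$ is the space of unit mass geodesics of energy $\nu$, and $\mu$ is its Liouville measure. In \cite[Theorem 1.3]{SZ2} this is proved under two hypotheses. First, $\nu$ is \emph{admissible}, that is, a regular value of the energy. Second, the closed orbits of the Killing flow on $\ncal_1(\nu)$ are non-degenerate, or at least form a null set.

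The purpose of this article is to remove both hypotheses. The second is hard to verify for a given metric, and on $\R\times S^{n-1}$ the law fails for every $\nu>1$. Our main observation is that, for analytic metrics, failure at uncountably many slopes forces the spacetime to be a product of just this kind.

\medskip
\noindent{\bf Notational conventions.}
Throughout, $\Sigma$ is connected, $d=n-1\ge2$, the mass tends to infinity through real values, and $h=1/m$. (If $n=2$ and $\mu(\ncal_1(\nu))>0$, then \eqref{WEYL} cannot hold for every $C$, since its left side is an integer.) We put $\hat\psi(t)=\int\psi(c)e^{itc}\dd c$ and $\bcal=\{\psi\in\scal(\R):\hat\psi\in C_0^\infty\}$.

\subsection{The governing dynamical system}
Completing the square in the standard form of the metric \cite{SZ2} gives $M=\R\times\Sigma$, $Z=\partial_t$ and
\begin{equation}\label{METRIC}
g=-u^2(\dd t-\theta)^2+\kappa,\qquad N^{-2}:=u^{-2}-|\theta|^2>0 .
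\end{equation}
Here $u>0$ is a function, $\theta$ a one-form and $\kappa$ a Riemannian metric on $\Sigma$, and $N$ is the lapse. Norms refer to $\kappa$. We call the spacetime \emph{analytic} if $\Sigma,u,\theta,\kappa$ are real analytic.

The covector $-E\,\dd t+\xi$ has unit mass when
$$p_E(x,\xi):=|\xi-E\theta|^2+1-E^2u^{-2}$$
vanishes. This quadratic polynomial in $E$ has roots $H_-<0<H$, where
$$H(x,\xi)=-N^2\langle\theta,\xi\rangle+N\sqrt{1+|\xi|^2+N^2\langle\theta,\xi\rangle^2}.$$
The space of future directed unit mass geodesics is thus $T^*\Sigma$. Up to the direction of time, the Killing flow on it is the Hamiltonian flow $\varphi^t$ of $H$. We write $Y=\ncal_1(\nu)=\{H=\nu\}$ and let $\mu$ be the Liouville measure on the part of $Y$ where $\dd H\ne0$. Its mass is finite for every $\nu$:
\begin{equation}\label{MASS}
\mu(Y)=\mathrm{Vol}(S^{d-1})\int_{\{u<\nu\}}\frac{\nu}{u^2}\Big(\frac{\nu^2}{u^2}-1\Big)^{\frac{d-2}2}\dd V_\kappa .
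\end{equation}

Let $\Pi\subset Y$ be the union of the non-constant closed orbits. For $y\in\Pi$, let $T(y)$ be the primitive period and $S(y)=\oint\xi\,\dd x$ the action over one primitive period. The \emph{action distribution} is the finite measure
$$\sigma_\nu=S_*(\mu|_\Pi)$$
on $\R$.

\subsection{Physical interpretation}
Along an orbit, $(t,x(t))$ is a timelike geodesic, and its proper time $\tau$ satisfies
\begin{equation}\label{PROPER}
\frac{\dd\tau}{\dd t}=H-\xi\cdot\dot x=\big(Hu^{-2}+\langle\theta,\xi-H\theta\rangle\big)^{-1}\le N .
\end{equation}
So $S$ is $\nu T$ minus the proper time of one revolution. The inadmissible slopes are the critical values of $u$, that is, the energies of freely falling stationary observers. When $n=3$, slow particles near a region where $u=\nu$ gyrate with the Coriolis frequency
$$\omega=\nu^2|\dd\theta/\dd V_\kappa| .$$
The corresponding Landau levels will appear in the leading term.

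\section{Statement of results}

No condition is imposed on $\nu>0$ or on the flow unless it is stated. We first describe the eigenvalues on an arbitrary ladder. Set $\lcal=0$ if $n\ge4$. If $n=3$, set
$$\lcal(\psi)=\frac{2\pi}{\nu}\int_{\{u=\nu\}}\omega\sum_{j\ge0}\psi\big((j+\tfrac12)\omega\big)\,\dd V_\kappa,$$
where the integrand means $\int_0^\infty\psi$ at points with $\omega=0$.

\begin{theo}\label{FORMULA}
There is a measurable function $\alpha:\Pi\to\{0,\frac\pi2,\pi,\frac{3\pi}2\}$ such that, for every continuous $\psi$ of compact support,
$$(2\pi)^{n-1}m^{2-n}\sum_j\psi(\lambda_j(m)-\nu m)=\mm_m(\psi)+o(1),$$
where $\mm_m$ is the positive measure
$$\mm_m(\psi)=\mu(Y\setminus\Pi)\int\psi+\int_\Pi\frac{2\pi}T\sum_{j\in\Z}\psi\Big(\frac{2\pi j-mS-\alpha}{T}\Big)\dd\mu+\lcal(\psi).$$
\end{theo}

In particular, for every $\varepsilon>0$, the quantity $(2\pi)^{n-1}m^{2-n}N_{\nu,C}(m)$ lies, up to $o(1)$, between the $\mm_m$-measures of $[-C+\varepsilon,C-\varepsilon]$ and $[-C-\varepsilon,C+\varepsilon]$. This leads to the exact range of validity of \eqref{WEYL}.

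\begin{theo}\label{CRITERION}
The Weyl law holds at $\nu$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $\int e^{ims}\,\dd\sigma_\nu(s)\to0$ as $m\to\infty$;
\item[(b)] $n\ge4$, or the set $\{u=\nu\}$ has zero area.
\end{enumerate}
Condition {\rm(a)} holds if $\mu(\Pi)=0$. On an analytic spacetime it is equivalent to $\mu(\Pi)=0$.
\end{theo}

Thus admissibility is superfluous when $n\ge4$. The next two theorems dispense with the hypothesis on closed orbits.

\begin{theo}\label{MEAN}
On every smooth spacetime \eqref{METRIC}, for all but countably many $\nu$,
\begin{equation}\label{MEANLAW}
\lim_{m_0,L\to\infty}\frac1L\int_{m_0}^{m_0+L}\frac{N_{\nu,C}(m)}{m^{n-2}}\,\dd m=2C(2\pi)^{1-n}\mu(Y)\quad\text{for all }C>0 .
\end{equation}
More precisely, \eqref{MEANLAW} holds if and only if $\sigma_\nu(\{0\})=0$ and {\rm(b)} holds.
\end{theo}

For analytic metrics no averaging is needed. This is our main result.

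\begin{theo}\label{MAIN}
On an analytic spacetime exactly one of the following occurs.
\begin{enumerate}
\item The Weyl law \eqref{WEYL} holds for all but countably many $\nu>0$.
\item The function $u$ is constant, $\theta$ is exact, and the geodesic flow of $\kappa$ is periodic. Then $(M,g,Z)\simeq(\R\times\Sigma,-u^2\dd t^2+\kappa,\partial_t)$, and the Weyl law fails for every $\nu>u$.
\end{enumerate}
In particular, {\rm(1)} holds whenever $Z$ is not parallel.
\end{theo}

\begin{rem}
Examples in Section \ref{EXAMPLES} show that the countable sets in Theorems \ref{MEAN} and \ref{MAIN} can be non-empty, and that Theorem \ref{MAIN} is false for smooth metrics. We do not know whether the exceptional set in case (1) can be infinite.
\end{rem}

\subsection{Relation to earlier asymptotics}
McCormick \cite{Mc} extended the trace formula of \cite{SZ2} to Kaluza--Klein spacetimes. For elliptic operators, quantitative non-recurrence improves the remainder in Weyl's law; see \cite{CG,Sa}. We weaken the hypotheses instead, and claim no rate.

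Formulae that allow a set of closed orbits of positive measure go back to Safarov; see \cite{SV}. Petkov and Popov \cite{PP} obtained the semi-classical version at regular energies. For admissible $\nu$, Theorem \ref{FORMULA} is the Klein--Gordon counterpart of their result. Critical energies are treated in \cite{BPU} under a Morse--Bott assumption, and for Schr\"odinger operators by rescaling in \cite{Iv}. Landau levels enter the trace formula at zero energy in \cite{Ko}. Our proof uses wave packets, as in \cite{PU,CRR}, and treats all these cases together.

Theorems \ref{CRITERION}--\ref{MAIN} require further arguments. One must exclude cancellation between different families of closed orbits, and then decide for which slopes such families exist. For Theorem \ref{MAIN} we use the period--energy relation \cite{Go} and an identity between action and volume of the type found by Weinstein \cite{We}. The last step is suggested by the theory of Ma\~n\'e's critical value. The outcome is a Bertrand theorem for closed universes with no symmetry other than $Z$. Perlick \cite{Pe} classified the static, spherically symmetric spacetimes with closed bound orbits, and these include non-product examples. Our argument uses the compactness of $\Sigma$.

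\subsection{Organization}
Section \ref{GEOMETRY} collects facts about the flow. Section \ref{REDUCTION} replaces the ladder by the spectrum of one self-adjoint operator, and Section \ref{PACKETS} evaluates functions of that operator on wave packets. The theorems are proved in Sections \ref{PROOF1}--\ref{PROOF3}. Section \ref{EXAMPLES} contains examples.

\section{Geometry of the Killing flow}\label{GEOMETRY}

\subsection{The energy function}
On each fiber, $H$ has positive definite Hessian, and its minimum $u(x)$ is attained at $\xi=u\theta$. For $E\ge u(x)$, the set $\{H\le E\}$ meets the fiber in the ball
\begin{equation}\label{BALL}
|\xi-E\theta|^2\le E^2u^{-2}-1 .
\end{equation}
This gives \eqref{MASS}. Put $K=\{H\le\nu+1\}$ and $s=H-u$. On $K$, in local coordinates, $|\partial_\xi H|\asymp|\xi-u\theta|\asymp\sqrt s$ and $\partial_xH=\dd u+O(\sqrt s)$. Hence
\begin{equation}\label{GRAD}
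|\dd H|\asymp\sqrt s+|\dd u| .
\end{equation}

The velocity $X$ of an orbit in $K$ satisfies $|\dot X|\le C|X|$ in coordinates. So the speed changes by a bounded factor in bounded time. Moreover, there is $t_*>0$ such that, in time $t_*$, the velocity changes by at most half its length. Therefore, for bounded $t,t'$,
\begin{equation}\label{SPEED}
\dist(\varphi^tz,\varphi^{t'}z)\ge c\,|\dd H(z)|\,|t-t'|\qquad(z\in K,\ |t-t'|\le t_*).
\end{equation}
In particular $T>t_*$ on $\Pi$. It follows that the $\mm_m$-measure of a unit interval is bounded independently of the interval and of $m$.

We fix an even function $\Theta\in\bcal$ with $\Theta>0$ everywhere and $\operatorname{supp}\hat\Theta\subset(-t_*,t_*)$. To obtain one, convolve a Gaussian with a non-negative even element of $\bcal$ whose Fourier transform has small support.

\subsection{Return maps}\label{RETURN}
Suppose $\varphi^{t_0}y=y$, with $t_0>0$ and $\dd H(y)\neq0$. Take a small hypersurface in $T^*\Sigma$ through $y$, transverse to the flow, with coordinates $(H,v)$, $v\in\R^{2d-2}$. On a smaller piece $\Gamma=I\times B$, where $I$ is an interval and $B$ a ball, there are a smooth return time close to $t_0$ and a return map preserving $H$.

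By the Lindel\"of property of the set of pairs $(y,t_0)$, we can select countably many such pieces $\Gamma_i=I_i\times B_i$, with return times $t_i$ and return maps $R_i$, with the following property. Every non-constant closed orbit, of any energy, contains a fixed point of some $R_i$ at which $t_i$ is the primitive period. On an analytic spacetime we take these objects analytic. Note that a null subset of $\Gamma_i\cap Y$ flows out to a $\mu$-null set.

For $y\in\Gamma_i$, close up the orbit segment from $y$ to $R_iy$ by a coordinate segment. Let $s_i(y)$ be the integral of $\xi\,\dd x$ over the resulting loop.

\begin{lem}\label{RET}
At fixed points of $R_i$ one has $\dd s_i=t_i\,\dd H$. For $\mu$-almost every $y\in\Pi$, the map $\dd\varphi^{T(y)}$ induces the identity on $T_yY/\R X(y)$.
\end{lem}

\begin{proof}
The variation of $\oint\xi\,\dd x$ is $\oint(\delta\xi\,\dd x-\delta x\,\dd\xi)$. At a fixed point the closing segment has length zero. By Hamilton's equations the variation is then $\int_0^{t_i}\dd H(\delta z)\,\dd t=t_i\,\dd H(\delta y)$.

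The derivative of a smooth function vanishes almost everywhere on its zero set. Apply this to $R_i(\nu,v)-(\nu,v)$, as a function of $v$, to get the second claim.
\end{proof}

We call $y\in Y$ \emph{good} if $\dd H(y)\ne0$ and either $y\notin\Pi$ or the second conclusion of the lemma holds at $y$.

\section{Reduction of a quantum ladder to one operator}\label{REDUCTION}

The function $e^{-i\lambda t}f(x)$ solves the Klein--Gordon equation exactly when $L(\lambda)f=0$. Here $L(\lambda)$ is the operator on $L^2(\Sigma,u\,\dd V_\kappa)$ with quadratic form
$$\int_\Sigma\big(|\dd f-i\lambda\theta f|^2+(m^2-\lambda^2u^{-2})|f|^2\big)\,u\,\dd V_\kappa .$$
The spectrum of $D_Z$ is symmetric. So its positive eigenvalues $\lambda_1\le\lambda_2\le\cdots$ are the $\lambda>0$ with $\ker L(\lambda)\ne0$, counted with the dimension of the kernel. The negative eigenvalues are irrelevant for large $m$.

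We have $L(\lambda)=L(0)+\lambda L'(0)-\lambda^2N^{-2}$ with $L(0)\ge m^2$. Hence the eigenvalues of $\lambda^{-1}L(\lambda)$ are continuous and strictly decreasing in $\lambda>0$, and they are positive for small $\lambda$. Writing $\operatorname{ind}$ for the number of negative eigenvalues, we obtain
\begin{equation}\label{INDEX}
\#\{j:0<\lambda_j<\lambda\}=\operatorname{ind}L(\lambda).
\end{equation}

We now identify functions with half-densities, on which semi-classical Weyl symbols are defined modulo $O(h^2)$. The operator $P(E)=h^2L(E/h)$ has symbol
$$p_E=N^{-2}(H-E)(E-H_-).$$
Choose a smooth $b>0$ on $T^*\Sigma$ that equals $N^{-2}(\nu-H_-)$ near $K$ and equals $1$ outside a compact set. Let $Q$ be a self-adjoint Weyl quantization of $b^{-1/2}$; it is invertible for small $h$. Put
$$A=QP(\nu)Q .$$
This is a self-adjoint elliptic operator of order two, bounded below. Its Weyl symbol is $a+O(h^2)$, where $a=p_\nu/b$. Near $K$ we have $a=H-\nu$, and outside $K$ we have $a\ge c\langle\xi\rangle^2$.

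\begin{lem}\label{COMPARE}
Let $e_1\le e_2\le\cdots$ be the eigenvalues of $A/h$. If one of the numbers $e_j$ and $\lambda_j(m)-\nu m$ lies in a fixed bounded interval, then they differ by $O(h)$.
\end{lem}

\begin{proof}
The function $r=(1+b^{-1}\partial_Ep_E|_{E=\nu})/a$ equals $(\nu-H_-)^{-1}$ near $K$, so it is a smooth symbol of order $-1$. Let $R$ be a self-adjoint quantization of $r$. Then
$$QP'(\nu)Q=-1+\tfrac12(AR+RA)+O(h)$$
in operator norm. For bounded $c$, put $F=1+hcR/2$. Since $RAR$ is bounded and $P(\nu+hc)=P(\nu)+hcP'(\nu)-h^2c^2N^{-2}$, we get
$$QP(\nu+hc)Q=F\big(A-hc+O(h^2)\big)F .$$
Congruence by an invertible operator preserves the index. So \eqref{INDEX} gives, uniformly for bounded $c$,
$$\#\{e_j<c-C'h\}\le\#\{0<\lambda_j<\nu m+c\}\le\#\{e_j<c+C'h\}.$$
This is the assertion.
\end{proof}

\section{Microlocal calculation on wave packets}\label{PACKETS}

\subsection{Background on wave packets}
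For $z=(x,\xi)$ in a chart and $f\in\scal(\R^d)$, let $G_zf$ be the half-density
$$h^{-d/4}e^{i\xi\cdot(x'-x)/h}f\big((x'-x)/\sqrt h\big)\,|\dd x'|^{1/2},$$
cut off outside a fixed neighborhood of $x$. Let $U(t)=e^{-itA/h}$. We use two standard expansions \cite[Chapter 4]{CR}, \cite{PU}:
\begin{align}
AG_zf&=G_z\big(a(z)f+\sqrt h\,a_1^wf+h\,a_2^wf+h^{3/2}f'\big),\label{W1}\\
U(t)G_zf&=e^{\frac ih\int_0^t(\xi\cdot\dot x-a)\,\dd t'}\,G_{\varphi^tz}\big(M_t(z)f+\sqrt h\,f''\big).\label{W2}
\end{align}
They hold in $L^2$ modulo any prescribed power of $h$, uniformly for $z\in K$, bounded $t$, and $f$ in a bounded subset of $\scal$. The profiles $f',f''$ stay bounded in $\scal$. The operators $a_1^w,a_2^w$ are the Weyl quantizations, with Planck constant $1$, of the linear and quadratic Taylor terms of $a$ at $z$. Finally, $M_t(z)$ is a metaplectic operator covering $\dd\varphi^t(z)$, multiplied by a fourth root of unity that accounts for changes of chart. There is no further phase, because $A$ has no subprincipal symbol.

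\subsection{A bound that is uniform near rest points}
Put $w(z)=\sqrt h\,(|\dd H(z)|+\sqrt h)$.

\begin{lem}\label{BOUND}
Let $\psi\in\bcal$ and $J\ge0$. For $z\in K$, and $f,g$ in a bounded subset of $\scal$,
$$|\langle\psi(A/h)G_zf,G_zg\rangle|\le C_J\frac h{w(z)}\Big(1+\frac{|H(z)-\nu|}{w(z)}\Big)^{-J}.$$
\end{lem}

\begin{proof}
We have $\psi(A/h)=\frac1{2\pi}\int\hat\psi(t)U(t)\,\dd t$. By \eqref{W2},
\begin{equation}\label{OVERLAP}
|\langle U(t)G_zf,G_zg\rangle|\le C\big(1+\dist(\varphi^tz,z)/\sqrt h\big)^{-2}.
\end{equation}
By \eqref{SPEED}, the set of $t\in\operatorname{supp}\hat\psi$ with $\dist(\varphi^tz,z)\le\rho$ has measure at most $C\rho/|\dd H(z)|$. The integral of \eqref{OVERLAP} is therefore at most $C\min(1,\sqrt h/|\dd H(z)|)\le C'h/w$. This is the case $J=0$.

By \eqref{W1}, $(A-a(z))G_zf=w\,G_z\tilde f$ with $\tilde f$ bounded in $\scal$. Set $\psi_1(c)=c\psi(c)\in\bcal$. Modulo an arbitrary power of $h$,
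$$a(z)\psi(A/h)G_zf=h\,\psi_1(A/h)G_zf-w\,\psi(A/h)G_z\tilde f .$$
Since $h\le w$, induction on $J$ completes the proof.
\end{proof}

\subsection{The contribution of one orbit}
For $y\in Y$ with $\dd H(y)\ne0$, define
$$\Delta_y(f)=\frac1{2\pi}\int_\R\langle e^{-i\rho a_1^w}f,f\rangle\,\dd\rho .$$
The integrand decays rapidly, because $e^{-i\rho a_1^w}$ is a phase space translation by $\rho X(y)$.

\begin{lem}\label{LIMIT}
Let $y$ be good, $\psi\in\bcal$ and $f\in\scal$. Then
$$h^{-1/2}\langle\psi(A/h)G_yf,G_yf\rangle=\Delta_y(f)\,\Psi_m(y)+o(1).$$
Here $\Psi_m(y)=\hat\psi(0)$ if $y\notin\Pi$, while for $y\in\Pi$
\begin{equation}\label{POISSON}
\Psi_m(y)=\sum_{k\in\Z}\hat\psi(kT)e^{ik(mS+\alpha)}=\frac{2\pi}T\sum_{j\in\Z}\psi\Big(\frac{2\pi j-mS-\alpha}T\Big),
\end{equation}
with $\alpha\in\frac\pi2\Z$ depending only on $y$.
\end{lem}

\begin{proof}
Let $y\in\Pi$; otherwise only the term $k=0$ occurs below. By \eqref{OVERLAP}, times outside a fixed small neighborhood of $T\Z$ contribute $O(\sqrt h)$. Near $kT$, put $t=kT+\sqrt h\rho$. By \eqref{W1} and Duhamel's formula,
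$$U(\sqrt h\rho)G_yf=G_ye^{-i\rho a_1^w}f+o(1).$$
By \eqref{W2} and the group law, $U(kT)G_yg=e^{ikmS}G_yM^kg+o(1)$, where $M=M_T(y)$. The bound \eqref{OVERLAP} is $O((1+|\rho|)^{-2})$. By dominated convergence, the contribution of $kT$ is
\begin{equation}\label{KTERM}
\frac1{2\pi}\hat\psi(kT)e^{ikmS}\int\langle M^ke^{-i\rho a_1^w}f,f\rangle\,\dd\rho+o(1).
\end{equation}

Choose linear symplectic coordinates $(q,e,v)$ with $a_1=e$ and $X=\partial_q$. Since $y$ is good, $\dd\varphi^T$ preserves $e$ and sends $v$ to $v+ev_0$ for some vector $v_0$. So does the time one flow of $e\,\ell_0(v)$, for a suitable linear form $\ell_0$. A linear symplectic map that preserves $e$ and $v$ is a shear $q\mapsto q+ce$, and this is generated by a multiple of $e^2$. Hence $\dd\varphi^T$ is the time one flow of $a_1\ell$, where $\ell$ is linear and $\{a_1,\ell\}=0$. It follows that
$$M=e^{i\alpha}\exp(-ia_1^w\ell^w),\qquad e^{4i\alpha}=1 .$$

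The integral $\int\langle\exp(-ika_1^w\ell^w)e^{-i\rho a_1^w}f,f\rangle\,\dd\rho$ does not depend on $k\in\R$. Indeed, $a_1^w$ and $\ell^w$ commute, so its $k$-derivative is the integral of a $\rho$-derivative. Thus \eqref{KTERM} equals $\hat\psi(kT)e^{ik(mS+\alpha)}\Delta_y(f)+o(1)$. The second equality in \eqref{POISSON} is Poisson's summation formula.
\end{proof}

The construction makes $\alpha$ measurable on the good part of $\Pi$. We set $\alpha=0$ on the remaining null set.

\section{Proof of Theorem \ref{FORMULA}}\label{PROOF1}

First let $\psi\in\bcal$. Take real cutoffs $\chi_l$ supported in charts, with $\sum\chi_l^2=1$, and take $f_0\in C_0^\infty(\R^d)$ of norm one. The packets $G_zf_0$ resolve the identity, so
$$(2\pi)^dh^{d-1}\Tr\psi(A/h)=h^{-1}\sum_l\int\langle\psi(A/h)\chi_lG_zf_0,\chi_lG_zf_0\rangle\,\dd z .$$
Up to $O(h^\infty)$ in trace norm, we may multiply $\psi(A/h)$ by a smooth function of $A$ that equals $1$ near $0$ and has small support. Such an operator is microlocalized in the interior of $K$. So only $z\in K$ contributes. In each chart, define
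$$F_h(x)=h^{-1}\int_{K\cap T_x^*\Sigma}\langle\psi(A/h)G_zf_0,G_zf_0\rangle\,\dd\xi .$$

\emph{The functions $F_h$ are uniformly bounded.} Use $s=H-u(x)$ as a variable on the fiber. By \eqref{BALL}, $\dd\xi$ pushes forward to at most $Cs^{(d-2)/2}\dd s$. By \eqref{GRAD}, we may replace $w$ in Lemma \ref{BOUND} by
$$w(s)=\sqrt h\,(\sqrt s+|\dd u(x)|+\sqrt h).$$
Let $s_+=\max(\nu-u(x),0)$, $w_+=w(s_+)$ and $D=|s-s_+|\le|H-\nu|$. Then $|w-w_+|\le\sqrt{hD}$ and $w,w_+\ge h$. Hence
$$w_+\le2w(1+D/w)^{1/2},\qquad 1+D/w\ge\tfrac12(1+D/w_+)^{1/2}.$$
Lemma \ref{BOUND} with $J=5$ now gives
\begin{equation}\label{FIBER}
|F_h(x)|\le C\int_0^{\nu+1}w_+^{-1}\big(1+|s-s_+|/w_+\big)^{-2}s^{\frac{d-2}2}\,\dd s\le C' .
\end{equation}
The same estimate holds for any profiles bounded in $\scal$. The profile of $\chi_lG_zf_0$ is $\chi_l(x)f_0+O(\sqrt h)$, so
\begin{equation}\label{TRACE}
(2\pi)^dh^{d-1}\Tr\psi(A/h)=\sum_l\int\chi_l^2F_h\,\dd x+o(1).
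\end{equation}
By dominated convergence it suffices to evaluate $F_h(x)$, up to $o(1)$, for almost every $x$.

\emph{Points with $u(x)>\nu$.} Lemma \ref{BOUND} gives $F_h(x)\to0$.

\emph{Points with $u(x)<\nu$.} Only a small neighborhood of the sphere $Y_x=Y\cap T_x^*\Sigma$ matters, and there $w\asymp\sqrt h$. For $y\in Y_x$, let $v_y$ be the vector normal to $Y_x$ in the fiber with $\partial_\xi H\cdot v_y=1$. Write $z=y+\sqrt h\,ev_y$. Then $\dd\xi=(1+O(\sqrt h\,e))\sqrt h\,\dd e\,\dd\mu_x(y)$, where $\dd\mu=\dd\mu_x\,\dd x$. Also $G_zf_0=G_yf_e$, where $f_e(x')=e^{iev_y\cdot x'}f_0(x')$. Conjugation by this exponential adds $e$ to $a_1^w$, so Fourier inversion gives $\int\Delta_y(f_e)\,\dd e=1$. For almost every $x$, almost every $y\in Y_x$ is good. Lemma \ref{LIMIT}, with the majorant $C(1+|e|)^{-2}$ from Lemma \ref{BOUND}, yields
$$F_h(x)=\int_{Y_x}\Psi_m\,\dd\mu_x+o(1).$$

\emph{Points with $u(x)=\nu$.} The part of $Y$ over these points lies in the graph of $\nu\theta$, so it is $\mu$-null. If $d\ge3$, then \eqref{FIBER} gives $F_h(x)\to0$, because $s_+=0$ and $w_+\to0$.

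Let $d=2$. At almost every such $x$, the first and second derivatives of $u$ vanish. At $z_0=(x,\nu\theta(x))$ we then have $a=0$, $a_1=0$ and $b=2/\nu$, and
$$a_2(x',\xi')=\tfrac\nu2\,\big|\xi'-\nu\,\partial\theta(x)x'\big|^2_{\kappa(x)} .$$
So $a_2^w$ is $\nu/2$ times the Landau Hamiltonian with field strength $\omega/\nu$. Its levels are $(j+\frac12)\omega$, each with $\omega/(2\pi\nu)$ states per unit area. If $\omega=0$, its density of states is $1/(2\pi\nu)$ on the positive axis.

By \eqref{W1} and Duhamel's formula, $\psi(A/h)G_{z_0}f=G_{z_0}\psi(a_2^w)f+o(1)$. Put $\xi=\nu\theta(x)+\sqrt h\,\zeta$. Then $w\asymp h(1+|\zeta|)$ and $H-\nu\asymp h|\zeta|^2$, so Lemma \ref{BOUND} supplies an integrable majorant. Hence
$$F_h(x)\to\int\langle\psi(a_2^w)e^{i\zeta\cdot x'}f_0,e^{i\zeta\cdot x'}f_0\rangle\,\dd\zeta .$$
This is $(2\pi)^2$ times the constant diagonal value of the kernel of $\psi(a_2^w)$. Its integral over $\{u=\nu\}$ is $\lcal(\psi)$.

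We have shown that the left side of \eqref{TRACE} is $\mm_m(\psi)+o(1)$ for $\psi\in\bcal$. Now let $\psi$ be continuous with compact support. Approximating $\psi/\Theta$ uniformly by elements of $\bcal$, we find $\psi_\varepsilon\in\bcal$ with
\begin{equation}\label{APPROX}
|\psi-\psi_\varepsilon|\le\varepsilon\Theta .
\end{equation}
The normalized trace and $\mm_m$ are positive measures whose values on $\Theta$ stay bounded. So the formula extends to $\psi$. Only $O(h^{1-d})$ of the $e_j$ lie in a bounded interval. Lemma \ref{COMPARE} and uniform continuity therefore allow us to replace $e_j$ by $\lambda_j(m)-\nu m$. \qed

\section{Proof of Theorems \ref{CRITERION} and \ref{MEAN}}\label{PROOF2}

For $\psi\in\bcal$ and measurable $\Pi'\subset\Pi$, define a complex measure on $\R$ by the finite sum
$$\beta_{\psi,\Pi'}=\sum_{k\ne0}(kS)_*\big(\hat\psi(kT)e^{ik\alpha}\mu|_{\Pi'}\big).$$
By \eqref{POISSON},
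\begin{equation}\label{FOURIER}
\mm_m(\psi)=\mu(Y)\int\psi+\lcal(\psi)+\int e^{ims}\,\dd\beta_{\psi,\Pi}(s).
\end{equation}
Different orbits, and their iterates, can cancel in this sum. The next lemma shows that the cancellation is never complete.

\begin{lem}\label{NOCANCEL}
If $\beta_{\psi,\Pi'}(\R)=0$ for every even $\psi\in\bcal$, then $\mu(\Pi')=0$.
\end{lem}

\begin{proof}
Take $\psi(c)=\varepsilon^{-1}\Theta(c/\varepsilon)$ and use \eqref{POISSON} with $m=0$. The hypothesis becomes
$$\mu(\Pi')\int\Theta=\int_{\Pi'}\frac{2\pi}{\varepsilon T}\sum_j\Theta\Big(\frac{2\pi j-\alpha}{\varepsilon T}\Big)\dd\mu .$$
Let $\varepsilon\to0$. Where $\alpha=0$ the integrand tends to $+\infty$, so this set is null by Fatou's lemma. Elsewhere $|2\pi j-\alpha|\ge\pi/2$ for all $j$. There the integrand is bounded independently of $\varepsilon T$ and tends to zero. So the right side tends to zero.
\end{proof}

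Let $\rcal$ be the space of finite complex measures $\beta$ with $\int e^{ims}\dd\beta\to0$ as $m\to+\infty$. These are the Rajchman measures; we recall the elementary facts we need \cite{Ly}. The space $\rcal$ is norm closed. If $\beta\in\rcal$, then every measure absolutely continuous with respect to $|\beta|$ is in $\rcal$, since trigonometric polynomials are dense in $L^1(|\beta|)$. In particular $|\beta|\in\rcal$. It follows that elements of $\rcal$ have no atoms, and that $\rcal$ is invariant under all dilations $s\mapsto ks$, $k\ne0$.

\begin{proof}[Proof of Theorem \ref{CRITERION}]
Assume (a) and (b). Then $\lcal=0$ and $\beta_{\psi,\Pi}\in\rcal$. So $\mm_m(\psi)\to\mu(Y)\int\psi$ for $\psi\in\bcal$, and by \eqref{APPROX} also for continuous $\psi$ of compact support. Apply Theorem \ref{FORMULA} to approximations of ${\bf 1}_{[-C,C]}$ from above and below. This gives \eqref{WEYL}.

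Conversely, assume \eqref{WEYL} for all $C$. By Theorem \ref{FORMULA}, $\mm_m(\psi)\to\mu(Y)\int\psi$ for even continuous $\psi$ of compact support. The uniform bound on $\mm_m$ over unit intervals extends this to even $\psi\in\bcal$. For $\psi=\Theta$ the last term of \eqref{FOURIER} vanishes. So $\lcal(\Theta)=0$, which is (b). Hence $\beta_{\psi,\Pi}\in\rcal$ for all even $\psi\in\bcal$.

Among Borel sets $\Lambda\subset\R$ with $\sigma_\nu|_\Lambda\in\rcal$, choose one of maximal measure. This is possible because the class is closed under countable unions. By maximality, $\sigma'=\sigma_\nu|_{\R\setminus\Lambda}$ is singular to every element of $\rcal$, and so are its dilates. Put $\Pi'=S^{-1}(\R\setminus\Lambda)$. The measure
$$\beta_{\psi,\Pi'}=\beta_{\psi,\Pi}-\beta_{\psi,\Pi\setminus\Pi'}$$
lies in $\rcal$. It is also absolutely continuous with respect to a finite sum of dilates of $\sigma'$. So it is zero. Lemma \ref{NOCANCEL} gives $\mu(\Pi')=0$, which is (a).

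Finally, suppose that the spacetime is analytic. If the fixed points of $R_i$ have positive measure in $\{\nu\}\times B_i$, they fill this slice, and $s_i$ is constant on it by Lemma \ref{RET}. So $\sigma_\nu$ is purely atomic, and it lies in $\rcal$ only if it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MEAN}]
Put $\Pi_0=\{y\in\Pi:S(y)=0\}$. The averages of \eqref{FOURIER} over $[m_0,m_0+L]$ converge to
$$\mu(Y)\int\psi+\lcal(\psi)+\beta_{\psi,\Pi_0}(\R).$$
If $\mu(\Pi_0)=0$ and (b) holds, then \eqref{MEANLAW} follows by the same approximations as before. Conversely, \eqref{MEANLAW} forces the sum of the last two terms to vanish for all even $\psi\in\bcal$. Taking $\psi=\Theta$ gives (b), and then Lemma \ref{NOCANCEL} gives $\mu(\Pi_0)=0$.

It remains to count the exceptions. The sets $\{u=\nu\}$ are disjoint, so (b) fails for at most countably many $\nu$. At a fixed point of $R_i$ we have $\partial_Hs_i=t_i>0$, by Lemma \ref{RET}. By the implicit function theorem, the fixed points with $s_i=0$ are covered by countably many graphs $H=\gamma(v)$. For each graph the sets $\gamma^{-1}(\nu)$ are disjoint, so only countably many have positive measure. For all other $\nu$ we have $\mu(\Pi_0)=0$.
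\end{proof}

\section{Proof of Theorem \ref{MAIN}}\label{PROOF3}

In case (2), for $\nu>u$, all orbits are closed and $\mu(\Pi)=\mu(Y)>0$. The Weyl law then fails by Theorem \ref{CRITERION}.

Now suppose that the law fails for uncountably many $\nu$. Since (b) has only countably many exceptions, $\mu(\Pi)>0$ for uncountably many $\nu$. We show that case (2) occurs.

\subsection{An open set of closed orbits}
For some $i$, the fixed points of $R_i$ have positive measure in uncountably many slices $\{\nu\}\times B_i$. By analyticity they fill each of these slices, and hence all of $\Gamma_i$. By Lemma \ref{RET}, $\dd s_i=t_i\,\dd H$ on $\Gamma_i$. So $s_i$ and $t_i$ are functions of the energy alone. In this section we denote them by $S(E)$ and $T(E)=S'(E)>0$. On the open set swept out by the orbits through $\Gamma_i$,
\begin{equation}\label{PERIODIC}
\varphi^{T(H(z))}(z)=z,\qquad\int_0^{T(H(z))}(\xi\cdot\partial_\xi H)(\varphi^tz)\,\dd t=S(H(z)).
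\end{equation}

Choose a point of $\Gamma_i$ whose energy $E_*$ is a regular value of $u$. It lies over the closure of a component $\Sigma_*$ of $\{u<E_*\}$. We define an open interval $J$, and components $\Sigma_E$ of $\{u<E\}$ for $E\in J$, in two cases.
\begin{enumerate}
\item[(i)] If $E_*>\max u$, let $J=(\max u,\infty)$ and $\Sigma_E=\Sigma$.
\item[(ii)] If $E_*<\max u$, move the non-empty compact hypersurface $\partial\Sigma_*$ by the flow of $\nabla u/|\nabla u|^2$. Let $J=(E_*,E_1)$ be the maximal range of values of $u$ for which this flow is defined on the whole hypersurface. Let $\Sigma_E$ be the union of $\Sigma_*$ and the collar swept out before level $E$. Then $E_1\le\max u$, and by maximality $\inf_{E\in J}\min_{\partial\Sigma_E}|\dd u|=0$.
\end{enumerate}
Let $Y_E$ be the part of $\{H=E\}$ over $\overline{\Sigma_E}$. It is a compact regular hypersurface. It is connected because $d\ge2$. By \eqref{BALL}, it encloses the phase space volume
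$$V(E)=\frac{\mathrm{Vol}(S^{d-1})}d\int_{\Sigma_E}(E^2u^{-2}-1)^{d/2}\,\dd V_\kappa .$$
The $Y_E$ are the fibers of a proper analytic submersion onto $J$. So $V'(E)$, which is the Liouville measure of $Y_E$, is analytic on $J$. Since $d\ge2$, the derivative $V'$ is bounded on bounded subsets of $J$.

\subsection{The volume determines the period}
For $E\in J$ near $E_*$, the identities \eqref{PERIODIC} hold on an open part of $Y_E$, and hence on all of $Y_E$. The vector field $\xi\cdot\partial_\xi$ has divergence $d$. The divergence theorem and the invariance of Liouville measure give
$$d\cdot V(E)=\int_{Y_E}\xi\cdot\partial_\xi H\,\dd\mu=V'(E)\,\frac{S(E)}{T(E)} .$$
Thus $S>0$ and $S'/S=V'/(d\cdot V)$. So, for some constant $c>0$,
\begin{equation}\label{VOLUME}
S=c\,V^{1/d},\qquad T=\frac cd\,V^{1/d-1}V' .
\end{equation}
These formulae continue $S$ and $T$ analytically to $J$. The identities \eqref{PERIODIC} then persist on the connected open set $\bigcup_{E\in J}Y_E$.

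\subsection{The length of $Z$ is constant}
Suppose that $u$ is not constant. Then $V$ is bounded below by a positive constant on $J$, in both cases. By \eqref{VOLUME}, $S$ is bounded below by a positive constant, and $T$ is bounded on bounded subsets of $J$.

On the other hand, there are points $z_k\in Y_{E_k}$, with $E_k\in J$ bounded, such that $\dd H(z_k)\to0$. In case (i), take them over a maximum point of $u$ and let $E_k\downarrow\max u$. In case (ii), take $z_k=(x_k,u\theta(x_k))$, with $x_k\in\partial\Sigma_{E_k}$ and $\dd u(x_k)\to0$.

By Gronwall's inequality, the speed of the orbit of $z_k$ tends to zero uniformly on the bounded interval $[0,T(E_k)]$. The second identity in \eqref{PERIODIC} then gives $S(E_k)\to0$. This is a contradiction. So $u$ is constant, and we are in case (i).

\subsection{The form $\theta$ is exact}
Now \eqref{VOLUME} reads, for some $\ell>0$ and all $E>u$,
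$$S=\ell\sqrt{E^2-u^2},\qquad T=\frac{\ell E}{\sqrt{E^2-u^2}} .$$
By \eqref{PROPER}, the proper time elapsed during one period is $ET-S=(u^2/E)T<uT$.

We claim that for every $\varepsilon>0$ there is $C_\varepsilon$ such that every timelike geodesic segment of duration $t$ in Killing time has proper time
\begin{equation}\label{CLOCK}
\tau\le(u+\varepsilon)t+C_\varepsilon .
\end{equation}
By \eqref{PROPER} and \eqref{BALL}, there is $\delta>0$ such that $\dd\tau/\dd t\le u+\varepsilon$ whenever $E\le u+\delta$. For $E\ge u+\delta$ the periods are bounded. The complete periods then contribute at most $ut$, and the remaining piece contributes at most $T\max N$. This proves \eqref{CLOCK}.

Suppose that $\theta$ is not exact. Then some smooth loop in $\Sigma$ has $\oint\theta<0$. Traverse it at constant speed in a long Killing time $t_0$. The resulting curve in $M$ is timelike, with proper time
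$$\int_0^{t_0}\sqrt{u^2(1-\theta(\dot x))^2-|\dot x|^2}\,\dd t=ut_0-u\oint\theta+O(1/t_0).$$
For $t_0$ large and fixed, this equals $(u+2\varepsilon)t_0$ with $\varepsilon>0$. Traverse the loop $k$ times. Since $M$ is globally hyperbolic, the endpoints are joined by a timelike geodesic that maximizes proper time (the Avez--Seifert theorem \cite[Chapter 14]{ON}). Its proper time is at least $(u+2\varepsilon)kt_0$. For large $k$ this contradicts \eqref{CLOCK}.

So $\theta=\dd f$, and the time coordinate $t-f$ makes $g$ a product. Its timelike geodesics project to geodesics of $\kappa$, with speed $\sqrt{E^2u^{-2}-1}$ in proper time. By \eqref{PERIODIC}, all of these close up after length $\sqrt{E^2u^{-2}-1}\,(ET-S)=\ell u$. This is case (2). \qed

\section{Product spacetimes and other examples}\label{EXAMPLES}

\emph{Products.} Let $u=1$, $\theta=0$ and $\nu>1$, and put $v=\sqrt{\nu^2-1}$. A closed geodesic of length $\ell$ has $S=v\ell$ and $T=\nu\ell/v$. On the unit two-sphere $\mu(Y)=8\pi^2\nu$. Theorem \ref{FORMULA} then gives clusters of about $2mv$ eigenvalues, spaced by $v/\nu$. This agrees with the eigenvalues $\sqrt{m^2+l(l+1)}$, of multiplicity $2l+1$, for $l=mv+O(1)$.

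\medskip
\emph{Analyticity is needed in Theorem \ref{MAIN}.} Change $u$ inside a small cap of the round sphere $S^d$, keeping $u=1$ elsewhere and $\theta=0$. Then $Z$ is not parallel. An open set of great circles misses the cap, so $\sigma_\nu$ has an atom at $2\pi v$. The Weyl law fails for every $\nu>1$. Nevertheless \eqref{MEANLAW} holds whenever (b) does. Indeed, $\theta=0$ implies $\xi\cdot\partial_\xi H>0$ for $\xi\ne0$, and hence $S>0$.

\medskip
\emph{An exceptional slope on an analytic spacetime.} Fix $\nu_0$ and a non-constant analytic function $0<u<\nu_0$ on $S^d$. Let $\theta=0$ and $\kappa=(\nu_0^2u^{-2}-1)^{-1}\kappa_0$, where $\kappa_0$ is the round metric. Then $\{H=\nu_0\}$ is the unit cosphere bundle of $\kappa_0$, and all its orbits are closed with action $2\pi$. So the Weyl law fails at $\nu_0$. By Theorem \ref{MAIN}, it holds at all but countably many other slopes.

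\medskip
\emph{A slope at which averaging does not help.} Let $n=3$. Near a point of $\Sigma$, take $\kappa$ Euclidean and
$$\nu\theta=2(x_1\dd x_2-x_2\dd x_1),\qquad \nu^2u^{-2}=1+3|x|^2 .$$
Extend these data to $\Sigma$ so that \eqref{METRIC} holds. Near that point,
$$p_\nu=|\xi|^2+|x|^2-4(x_1\xi_2-x_2\xi_1).$$
The flow of this quadratic form is $\pi$-periodic and conserves $|\xi|^2+|x|^2$. On $Y=\{p_\nu=0\}$ it is a time change of $\varphi^t$. By homogeneity, its closed orbits on $Y$ have action $\int p_\nu\,\dd t=0$. The small orbits form a set of positive Liouville measure, so $\sigma_\nu(\{0\})>0$ and \eqref{MEANLAW} fails.

\end{document}
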